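\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\m}{\mathfrak m}
\newcommand{\bw}{\boldsymbol\omega}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Smoothability of tropical curves of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which tropical curves in $\R^n$ come from algebraic curves, with no restriction on the genus, the valence or the contracted part. In genus one the answer is the well-spacedness condition, which compares lengths of paths and has the same form in all degrees. We prove that a criterion of this form exists in every genus $g$: smoothability is determined by the combinatorial type and by the order of the sums of at most $\kappa$ path lengths, where $\kappa$ depends only on $g$ and $n$. We also give explicit moves which reduce any tropical curve to one with a bounded number of edges without affecting smoothability. It follows that, for fixed $g$ and $n$, smoothability can be decided in polynomial time.
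\end{abstract}
\maketitle

\section{Introduction}

A tropical curve in $\R^n$ is called smoothable, or realizable, if it is the tropicalization of an algebraic curve in a toric variety. Tropical constructions produce algebraic curves only when they are smoothable, so recognizing such curves has been a basic problem since Mikhalkin's correspondence theorem \cite{M}. Curves of genus zero are smoothable \cite{NS}, and so are regular 3-valent curves \cite{CFPU,N1,Ty}. The difficulty lies with superabundant curves. Their smoothings can be obstructed, and the outcome depends on the lengths of the edges.

In genus one the problem is solved. Speyer \cite{S} discovered the well-spacedness condition. Nishinou \cite{N} calculated the Kuranishi map and obtained a necessary and sufficient condition which allows weights and higher valent vertices; see also \cite{RSW,CK}. The answer has two parts. One depends only on the combinatorial type. The other compares the lengths of paths to the loop, and it does not become more complicated when the degree grows.

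Much less is known in higher genus. There are necessary conditions due to Katz \cite{Ka}, and sufficient conditions for chains of cycles \cite{JR} and for certain curves of genus two \cite{LNR}. For $n=1$ the problem can be translated into Hurwitz theory \cite{ABBR}. In general, the smoothable curves of one combinatorial type form a closed polyhedral set \cite{R}, which can in principle be found by elimination. But this does not tell us the shape of its walls, and the number of variables to be eliminated grows with the degree.

We show that the structure found in genus one persists in every genus. Our tropical curves may have vertices of any valence and genus, contracted edges and contracted loops (Definition \ref{def:trop}). We work in residue characteristic zero.

\begin{defn}
A \emph{path} is a sequence of consecutive bounded edges in which no edge is repeated. Two tropical curves of the same combinatorial type are \emph{$\kappa$-equally spaced} if, for all paths $P_1,\dots,P_a,P'_1,\dots,P'_b$ with $a,b\le\kappa$, not necessarily distinct, the number
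\[
\ell(P_1)+\dots+\ell(P_a)-\ell(P'_1)-\dots-\ell(P'_b)
\]
has the same sign ($+$, $0$ or $-$) on the two curves.
\end{defn}

\begin{thm}\label{thm:main}
For all $g$ and $n$ there is an integer $\kappa=\kappa(g,n)$ with the following property. If two tropical curves of genus $g$ in $\R^n$ are $\kappa$-equally spaced and one of them is smoothable, then so is the other.
\end{thm}

The point is that $\kappa$ is independent of the number, the directions and the weights of the edges. The known criterion in genus one has this form with $\kappa=1$. In general one needs $\kappa\ge g$ (Example \ref{ex}). We do not obtain an explicit upper bound for $\kappa$, nor a closed formula saying which sign patterns are smoothable. However, the next two theorems are effective, and they decide the question for any given curve. We call unbounded edges \emph{ends}.

\begin{thm}\label{thm:red}
There is an explicit number $m_0(g,n)$ such that every tropical curve $\Gamma$ of genus $g$ in $\R^n$ can be transformed, by the moves of Subsection \ref{sub:moves}, into a tropical curve $\Gamma'$ with at most $m_0(g,n)$ ends and no larger degree. The curve $\Gamma$ is smoothable if and only if $\Gamma'$ is, and the same algebraic curves occur in their smoothings.
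\end{thm}

\begin{thm}\label{thm:alg}
For fixed $g$ and $n$, the smoothability of a tropical curve of genus $g$ in $\R^n$ can be decided in time polynomial in its number of ends, its degree, and the bit size of its edge lengths.
\end{thm}

Let us explain the method. A marked curve $C$ maps to a toric variety with prescribed contact orders precisely when a certain class vanishes in $J^n$, where $J$ is the Jacobian of $C$. We follow \cite{N} in regarding the obstruction as a sum of contributions from the trees attached to the loops, with orders governed by path lengths. In genus one a transversality property reduces everything to the leading terms. In higher genus the obstruction map need not be a submersion at its zeros, so we do not try to solve the equation directly. We use instead that $J^n$ has dimension $ng$ whatever the degree. We prove that, when many trees contribute, a bounded number of them can absorb a change in all the others, and that these trees can be selected combinatorially.

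The analytic input is Proposition \ref{prop:absorb}. It is a non-archimedean counterpart of the Shapley--Folkman principle that a sum of many sets is nearly convex; see \cite{CM} for related results on non-archimedean convex sets. Our use of integrals on annuli, with a bound for the slopes of differentials, is taken from the work on uniform bounds for rational points in \cite{St,KRZ}.

After this reduction there are finitely many graphs, but the weights are still unbounded. They enter the period equations linearly, and we treat them as real parameters of a single subanalytic family. The preparation theorem \cite{LR,DS} then gives walls which are independent of the weights. This step is related to the study of logarithmic limit sets in \cite{Al}. The resulting subdivision plays the role of the radial alignments of \cite{RSW}.

Section \ref{sec:pre} fixes definitions and recalls facts about differentials. In Section \ref{sec:I} we prove, in five steps, an exchange theorem for the trees of a tropical curve (Theorem \ref{thm:ex}), and we deduce Theorem \ref{thm:red}. In Section \ref{sec:II} we treat curves with a bounded number of ends, prove Theorems \ref{thm:main} and \ref{thm:alg}, and give an example.

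\section{Preliminaries}\label{sec:pre}

\subsection{Tropical curves and their smoothings}\label{sub:trop}
Let $N=\mathbb Z^n$. Let $K=\C((t^{\Q}))$ be the field of Hahn series, which is algebraically closed and spherically complete. We write $\val$ for its valuation, $\cO$ for its valuation ring, $\m$ for the maximal ideal, and a bar for reduction. We will often use that $\Q\subset\cO$.

\begin{defn}\label{def:trop}
A \emph{tropical curve} $\Gamma$ in $N_\R=\R^n$ is a finite connected graph with bounded edges and $m$ ends, together with the following data:
\begin{itemize}
\item a genus $g_v\ge0$ for each vertex, with $2g_v-2+(\text{valence of }v)>0$;
\item a vector $u_e\in N$, possibly zero, for each oriented edge, changing sign with the orientation;
\item a length $\ell_e\in\Q_{>0}$ for each bounded edge.
\end{itemize}
The outgoing vectors at each vertex must sum to zero, and $\sum\ell_eu_e=0$ must hold along each cycle. The \emph{combinatorial type} consists of all the data except the lengths. The \emph{genus} is $g=b_1(\Gamma)+\sum g_v$. The \emph{degree} is $\deg\Gamma=\sum_j\|u_j\|_1$, where $u_1,\dots,u_m$ are the outgoing vectors of the ends.
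\end{defn}

These data determine, up to translation, a map $h\colon\Gamma\to N_\R$ with slopes $u_e$. If $u_e\neq0$, then $\ell_e$ is the integral length of $h(e)$ divided by its weight, as in \cite{N}. The coordinates of $h$ are harmonic. Hence the metric graph and the $u_j$ determine all the $u_e$, and $\|u_e\|_1\le\deg\Gamma$.

Since curves of genus zero are smoothable, we assume $g\ge1$. The \emph{core} of $\Gamma$ is the smallest connected subgraph containing all cycles and all vertices of positive genus. Its vertices have valence at most $2g$ in the core. For skeleta of analytic curves we refer to \cite{BPR}.

\begin{defn}
A \emph{smoothing} of $\Gamma$ is a smooth projective curve $C$ over $K$ with distinct points $p_1,\dots,p_m$, and an identification of the skeleton of $(C,p_1,\dots,p_m)$ with $\Gamma$, such that the class
\[
\textstyle\sum_j u_j\otimes[p_j]\in N\otimes J(K)
\]
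vanishes. Here $J$ is the Jacobian of $C$. We call this class the \emph{obstruction}. The curve $\Gamma$ is \emph{smoothable} if it has a smoothing.
\end{defn}

The obstruction vanishes precisely when there is a map from $C\setminus\{p_j\}$ to the torus $N\otimes\mathbb G_m$ of order $u_j$ at $p_j$. By the slope formula \cite{BPR}, this map tropicalizes to $h$. So we have the usual notion of realizability.

The stack $\overline{\mathcal M}_{g,m}$ is covered by finitely many affine \'etale charts $S$, defined over $\overline\Q$, of the following kind (see \cite{ACP}). Each comes with a graph $G_S$ and with smoothing parameters $q_e\in\cO(S)$ indexed by its bounded edges. The dual graph of the fibre over $x$ is obtained from $G_S$ by contracting the edges with $q_e(x)\ne0$. Let $Z\subset S$ be the locus of smooth curves whose obstruction vanishes. Then $\Gamma$ is smoothable if and only if, for some $S$ and some identification of its graph with a contraction of $G_S$,
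\begin{equation}\label{eq:chart}
\text{there is $x\in S(\cO)\cap Z(K)$ with $\val q_e(x)=\ell_e$ for all $e$.}
\end{equation}
Here $\ell_e=0$ for the edges of $G_S$ lost in the contraction. Algebraically closed non-trivially valued fields are model complete \cite{Ro}. Therefore we may replace $K$ in \eqref{eq:chart} by the field of convergent Puiseux series. In other words, a smoothing can be taken to be a degenerating family over a complex disc.

\subsection{Differentials and the Jacobian}\label{sub:diff}
A \emph{lattice} is a finitely generated $\cO$-submodule $\Lambda$ of a finite dimensional $K$-vector space. It is free, but it need not have full rank. We put $\bar\Lambda=\Lambda/\m\Lambda$. A vector $\lambda$ lies in $\Lambda$ if and only if $\xi(\lambda)\in\xi(\Lambda)$ for every linear form $\xi$, and the same holds for $\m\Lambda$.

Let $C$ have genus $g$. A point $v\in C^{an}$ of type two has a residue curve $C_v$, whose points are the directions at $v$. Take a function $z$ with $|z|_v=1$ and nonconstant reduction, and put $\|f\,dz\|_v=|f|_v$. This norm does not depend on $z$. After scaling, a differential $\omega\ne0$ has a nonzero reduction $\bar\omega$ on $C_v$. The slope of $F_\omega=-\log\|\omega\|$ in the direction $x\in C_v$ is $\operatorname{ord}_x\bar\omega+1$. The following bound is essentially in \cite{KRZ}.

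\begin{lem}\label{lem:slope}
For $0\ne\omega\in H^0(C,\Omega_C)$, all slopes of $F_\omega$ have absolute value at most $2g$.
\end{lem}
\begin{proof}
The complement of the core is a union of open discs. On each of them $\omega$ has at most $2g-2$ zeros, so the slopes away from the core lie between $1$ and $2g-1$. At a point $v$ of the core, the sum of the outgoing slopes along the core is
\begin{equation}\label{eq:lap}
2g_v-2+(\text{valence of $v$ in the core})-\#\{\text{zeros of $\omega$ retracting to }v\}.
\end{equation}
This is a difference of two effective divisors of degree $2g-2$. Summing it over a sublevel set of $F_\omega$ bounds the slopes on the core by $2g-2$.
\end{proof}

Let $V=H^0(C,\Omega_C)^\vee$ be the Lie algebra of $J$, and let $\bw$ be the tautological $V$-valued differential on $C$. Since $K$ is spherically complete, the unit ball of $\|\cdot\|_v$ in $H^0(C,\Omega_C)$ is a lattice. Let $L_v\subset V$ be its dual. We use three facts.

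\smallskip
(a) The reduction of $\bw$ is an $\bar L_v$-valued form on $C_v$, and its $g$ components are linearly independent over $\C$.

(b) Let $\mathcal A\subset C^{an}$ be an open annulus with coordinate $z$, and write $\bw=\sum_{k\in\mathbb Z}a_kz^k\,dz/z$ with $a_k\in V$. By Lemma \ref{lem:slope}, at the point $\val z=r$ of its skeleton we have
\begin{equation}\label{eq:Lr}
L_r=\sum_{|k|\le2g}\cO\,t^{kr}a_k,\qquad t^{kr}a_k\in\m L_r\quad\text{for }|k|>2g.
\end{equation}

(c) Let $L_J\subset V$ be the Lie algebra of the semiabelian model of $J$ \cite{BL}. It is dual to the sections of the dualizing sheaf of any semistable model of $C$, so it contains every $L_v$. Since $\Q\subset\cO$, the exponential of the formal group is an injective analytic homomorphism $\exp\colon\m L_J\to J(K)$.
\smallskip

An analytic map from a connected smooth space to $J$ is determined by its differential and one value. Hence, if $p$ and $p'$ lie in one open disc attached to $v$, then
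\begin{equation}\label{eq:disc}
[p]-[p']=\exp\int_{p'}^p\bw,\qquad\int_{p'}^p\bw\in\m L_v .
\end{equation}

\section{Smoothability in arbitrary genus I: Reduction of the number of ends}\label{sec:I}

\subsection{Stars, combs and the exchange theorem}
A \emph{branch} at a vertex $v$ is a component $B$ of $\Gamma\setminus\{v\}$ which is a tree with vertices of genus zero and is attached to $v$ by a single edge. This edge is the \emph{root} of $B$. A single end is a branch. We orient the edges of $B$, including its ends, away from $v$, and write $u_B$ for the vector of the root. The \emph{depth} $d_e$ of an edge of $B$ is the distance from $v$ to the initial vertex of $e$. It is zero only for the root.

\begin{defn}
A \emph{star} is the set of all branches at one vertex, its \emph{centre}. We put $r_B=0$ for these branches.

A \emph{spine} is a bounded open segment of $\Gamma$ with rational endpoints, such that its vertices have genus zero and every other edge at these vertices is the root of a branch. These branches form a \emph{comb}. We identify the spine isometrically with an interval with rational endpoints, and write $r_B$ for the position at which $B$ is attached.
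\end{defn}

For an edge $e$ of a branch $B$ of a star or comb, and an integer $k$, put
\[
w_k(e)=d_e+kr_B .
\]
For a set $\cS$ of such branches, let $F_k(\cS,w)\subset N_\Q$ be the span of the vectors $u_e$ of their edges with $w_k(e)\le w$.

\begin{defn}
The set $\cS$ \emph{dominates} $B$ if $u_e\in F_k(\cS,w_k(e))$ for all edges $e$ of $B$ and all $|k|\le2g$.
\end{defn}

This relation is transitive. We fix the constants
\[
D=4ng(g+1),\qquad R=2ng+3D(D+1).
\]

\begin{thm}\label{thm:ex}
Let $\cS_1,\dots,\cS_R,\cB$ be disjoint sets of branches of a star or comb of $\Gamma$, such that each $\cS_i$ with $i<R$ dominates the members of $\cS_{i+1}$. Let $\Gamma'$ be a tropical curve obtained by removing $\cB$ and attaching a set $\cB'$ of new branches, at the centre or at rational points of the spine. Assume that $\cS_R$ dominates all members of $\cB$ and $\cB'$, and that
\begin{equation}\label{eq:mom}
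\sum_{B\in\cB}u_B=\sum_{B\in\cB'}u_B,\qquad\sum_{B\in\cB}r_Bu_B=\sum_{B\in\cB'}r_Bu_B.
\end{equation}
Then a curve $C$ occurs in a smoothing of $\Gamma$ if and only if it occurs in a smoothing of $\Gamma'$.
\end{thm}

Here we erase the vertices of the spine which become 2-valent, and adjust the vectors along the spine by balancing. Condition \eqref{eq:mom} says that $h$ need not be changed outside the star or comb.

\subsection{Exchange of branches. Step 1: Sums of analytic maps}
The next lemma takes the place of the implicit function theorem. It makes no assumption on the rank of the differential.

\begin{lem}\label{lem:cont}
Let $\Phi\colon\cO^a\to K^b$ be given by power series converging on $\cO^a$. Suppose that $\lambda\in d\Phi_y(\cO^a)$ for all $y\in\m^a$. Then $\Phi(0)+\m\lambda\subset\Phi(\m^a)$.
\end{lem}
\begin{proof}
We start with a statement over $\C$. Let $F\colon\C^a\to\C^b$ be a polynomial map, $\mu\in\C^b$ and $\delta,\eta>0$. Suppose that for each $y$ with $\|y\|\le\delta$ there is $w(y)$ with $\|w(y)\|\le\delta$ and $\|dF_y(w(y))-\mu\|\le\eta$. Then
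\[
\|F(y)-F(0)-\mu\|\le\eta\quad\text{for some $y$ with $\|y\|\le\delta$.}
\]
Indeed, put $y_0=0$ and $y_{i+1}=y_i+w(y_i)/M$. Then $\|y_M\|\le\delta$ and $\|F(y_M)-F(0)-\mu\|\le\eta+O(1/M)$, and we conclude by compactness.

For $F$ of a given degree this is a first order statement about the ordered field $\R$. By Tarski's theorem it holds for the real closed field $\R((t^\Q))$, whose algebraic closure is $K$. Let $c\in\m$, and take rational numbers $0<\epsilon<\val c$ and $M>0$. Apply the statement to $\mu=c\lambda$, $\delta=t^\epsilon$, $\eta=t^M$ and a sufficiently long Taylor polynomial $F$ of $\Phi$. We get a point of the closed polydisc $\val y\ge\epsilon$ at which $\Phi-\Phi(0)-c\lambda$ has valuation at least $M$. As $M$ is arbitrary, the components of this map do not generate the unit ideal in the Tate algebra of that polydisc. Hence they have a common zero.
\end{proof}

\begin{prop}\label{prop:absorb}
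Let $\Phi_1(y_1),\dots,\Phi_{2b}(y_{2b})$ be $K^b$-valued power series without constant terms, in disjoint finite sets of variables. Suppose that the coefficients of each $\Phi_i$ generate a lattice $\Lambda_i$, and that all the $\Lambda_i$ contain a lattice $\Lambda$. Then every element of $\m\Lambda$ is a value of $\Phi=\sum\Phi_i$ at a point with coordinates in $\m$.
\end{prop}
\begin{proof}
Let $\mu\in\m\Lambda$ be nonzero. Choose $k$ such that each $\Lambda_i$ is generated by the coefficients of degree at most $k$. If we substitute $t^\epsilon y$ for $y$, the new coefficients of $\Phi_i$ generate a lattice containing $t^{k\epsilon}\Lambda_i$. Taking $\epsilon>0$ small and changing notation, we may assume that $\Phi$ converges on $\cO^a$, and that $\mu=c\lambda$ with $c\in\m$ and $\lambda\in\bigcap\Lambda_i$. It now suffices to show that $\mu\in\Phi(\cO^a)$. The reduction $\bar\Phi_i$ is a polynomial map to $\bar\Lambda_i$, and its composition with any nonzero linear form is nonconstant.

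The zero locus of $\Phi$ in the closed unit polydisc contains the origin, so it has dimension at least $a-b$. Its image under reduction is a closed subvariety $\bar X\subset\C^a$ of the same dimension \cite[6.3.4, 6.3.5, 7.1.5]{BGR}. On some component of $\bar X$, all but $b$ of the coordinates are algebraically independent. So, after renumbering, $\bar X$ projects dominantly to the space of the first $b$ blocks $(\bar y_1,\dots,\bar y_b)$.

A linear form $\xi$ on $K^b$ with $\xi(\lambda)\ne0$ gives, by scaling and reduction, a point $\bar\xi_i\in\mathbb P(\bar\Lambda_i^\vee)$ for each $i$. Consider the closure of the image of the rational map $\mathbb P^{b-1}_K\dashrightarrow\prod_{i\le b}\mathbb P(\Lambda_i^\vee)$. Its special fibre $Y$ contains all the tuples $(\bar\xi_1,\dots,\bar\xi_b)$, and $\dim Y\le b-1$ by flatness. For a fixed point of $Y$, the conditions
\begin{equation}\label{eq:bad}
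d(\bar\xi_i\circ\bar\Phi_i)(\bar y_i)=0\qquad(i=1,\dots,b)
\end{equation}
define a subset of codimension at least $b$, because the residue characteristic is zero. The union of these subsets over $Y$ is therefore not dense. So $\Phi$ has a zero $y^0\in\cO^a$ whose reduction satisfies \eqref{eq:bad} for no point of $Y$.

Let $y\in y^0+\m^a$ and $\xi(\lambda)\ne0$. By the choice of $y^0$, for some $i$ a partial derivative of $\xi\circ\Phi_i$ at $y_i$ generates $\xi(\Lambda_i)$. Thus $\xi(\lambda)\in\xi(d\Phi_y(\cO^a))$. This holds trivially if $\xi(\lambda)=0$, so $\lambda\in d\Phi_y(\cO^a)$. Now apply Lemma \ref{lem:cont} at $y^0$.
\end{proof}

\subsection{Exchange of branches. Step 2: Sums of algebraic maps}
Proposition \ref{prop:absorb} will remove the terms of higher order. For the leading terms we use a variant of Chevalley's argument on the generation of algebraic groups.

\begin{lem}\label{lem:group}
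Let $H$ be a commutative algebraic group over $\C$ of dimension at most $D$, and let $l=3D(D+1)$. For $1\le i\le l$, let $\alpha_i\colon X_i\to H$ be a morphism from an irreducible variety, and let $H_i$ be the subgroup generated by the differences of its values. Assume $H_1\supset\dots\supset H_l$. Let $U\subset\prod X_i$ be defined by finitely many open conditions, each involving at most two factors. Then the image of $U$ under $\sum\alpha_i$ is invariant under translation by $H_l$.
\end{lem}
\begin{proof}
The groups $H_i$ are closed and connected, so $3D$ consecutive ones are equal to one group $H'\supset H_l$. Take a point of $U$ and freeze its coordinates in all the other factors. Collect the $3D$ factors into three products $Y_1,Y_2,Y_3$ of $D$ factors each. After a translation, each $Y_j$ maps to $H'$. This map is dominant, because adding a factor raises the dimension of the closure of the image unless that closure is already invariant under $H'$.

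Shrink the $Y_j$ so that their maps to $H'$ are smooth. Every fibre $F$ of the sum map $Y_1\times Y_2\times Y_3\to H'$ is nonempty, since two dense open subsets of $H'$ add up to $H'$. Each projection $F\to Y_j\times Y_k$ is smooth, hence open. So each of the conditions defining $U$ holds on a dense open subset of $F$, and $F$ meets $U$.
\end{proof}

\subsection{Exchange of branches. Step 3: Divisors on a star or a comb}
From now until the end of Step 5, we fix a marked curve $C$ with skeleton $\Gamma$, and a star or comb of $\Gamma$. We define a connected commutative group $Q$ over $\C$, a map $\iota$ to $Q$, a $V$-valued function $\Pi$ and a lattice $L_*\subset V$.

\emph{Case of a star with centre $v$.} Let $\partial\subset C_v$ be the set of directions of the edges at $v$ which are not roots of branches. It has at most $2g$ points, and every other direction at $v$ is an open disc. For a point $\zeta$ in one of these discs, let $\bar\zeta\in C_v\setminus\partial$ be its direction. Let $Q$ be the generalized Jacobian of $C_v$ with modulus $(2g+1)\partial$, and $\iota\colon C_v\setminus\partial\to Q$ an Abel--Jacobi map \cite{Se}. Put $\Pi=0$ and $L_*=L_v$.

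\emph{Case of a comb.} The points of $C^{an}$ which retract to the spine or to its branches form an open annulus $\mathcal A$. Choose a coordinate $z$ such that $\val z$ is the position on the spine. For a point $\zeta$ with $\val z(\zeta)=r$, let $\bar\zeta\in\C^*$ be the reduction of $t^{-r}z(\zeta)$. Let $Q=\C^*$, written additively, and let $\iota$ be the identity. With the notation of \eqref{eq:Lr}, put
\[
\Pi=\sum_{k\ne0}a_kz^k/k,\qquad L_*=\cO a_0 .
\]

In both cases $\dim Q\le4g^2+3g$.

\begin{lem}\label{lem:abel}
Let $E=\sum n_i[\zeta_i]$ be a divisor of degree zero supported on points as above. Assume that $\sum n_i\iota(\bar\zeta_i)=0$ and, for a comb, that $\sum n_i\val z(\zeta_i)=0$. Then the class of $E$ is $\exp\bigl(\sum n_i\Pi(\zeta_i)+\varepsilon\bigr)$ for some $\varepsilon\in\m L_*$.
\end{lem}
\begin{proof}
Consider a comb. For $k\neq0$ we have $t^{kr}a_k\in\m L_J$, because $t^{kr'}a_k\in L_J$ for $r'$ on both sides of $r$. So $\exp\Pi$ is defined on $\mathcal A$. Write $E=\sum([z_i]-[z_i'])$. By assumption $c=\prod z_i/z_i'$ lies in $1+\m$. The tuples $(z_i,z'_i)$ with $c=1$ form a connected smooth space, namely the part of a torus lying over a convex set. On this space the map
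\[
\textstyle\sum([z_i]-[z'_i])-\exp\sum(\Pi(z_i)-\Pi(z'_i))
\]
has differential $a_0\,dc/c=0$, and it vanishes when $z_i=z_i'$ for all $i$. This proves the claim for $c=1$, with $\varepsilon=0$. In general we replace $z_1'$ by $cz_1'$ and use \eqref{eq:disc}, obtaining $\varepsilon=a_0\log c$.

For a star we adapt the trace argument of \cite[Chapter III]{Se}. By \eqref{eq:disc}, the claim depends only on the reduction $\bar E$, which we may assume to be nonzero. Then $\bar E$ is the divisor of a function $f$ on $C_v$ with $f\equiv1$ modulo $(2g+1)\partial$. The function $\bar\psi=1/(f-1)$ is a finite map from $C_v\setminus f^{-1}(1)$ to the affine line. Lift it to a function $\psi$ on the affinoid with reduction $C_v\setminus f^{-1}(1)$. Then $\psi$ is a finite map of the same degree onto the closed unit disc, and the divisor $\psi^{-1}(-1)-\psi^{-1}(0)$ reduces to $\bar E$.

The map $\tau\mapsto[\psi^{-1}(\tau)]-[\psi^{-1}(0)]$ from the disc to $J$ has differential $\operatorname{Tr}_\psi\bw$. The coefficients of this form lie in $L_v$, and its reduction is $\operatorname{Tr}_{\bar\psi}\bar\bw$. The form $\bar\bw$ is regular outside $\partial$. By Lemma \ref{lem:slope} its poles have order at most $2g+1$, so $\bar\bw/\bar\psi$ is regular over infinity. Thus $\operatorname{Tr}_{\bar\psi}\bar\bw$ is a form on $\mathbb P^1$ with at most one simple pole, and it vanishes. Hence the class of $\psi^{-1}(-1)-\psi^{-1}(0)$ is $\exp\int_0^{-1}\operatorname{Tr}_\psi\bw\in\exp(\m L_v)$.
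\end{proof}

\subsection{Exchange of branches. Step 4: The contribution of a branch}
Let $B$ be a branch attached at a point $v$, the centre or a rational point of the spine. It may be a new branch. We describe the ways of placing its ends on $C$.

For a comb, put $C'_v=\C^*$ and $z_v=t^{-r_B}z$. For a star, choose an affine open set $C_v'\subset C_v\setminus\partial$ which contains the directions of all the given branches and has an \'etale coordinate. Let $z_v$ be a lift of this coordinate to the affinoid with reduction $C_v'$. In both cases $z_v$ maps each disc in a direction of $C_v'$ isomorphically onto an open disc of radius one. Write $\bw=\phi\,dz_v$.

Let $\rho$ be the root of $B$. For $e\ne\rho$, let $e^-$ be the edge preceding $e$. A \emph{placement} of $B$ consists of a point $\zeta\in C(K)$ in a direction $\bar\zeta\in C'_v$ at $v$, and elements $x_e\in\cO$ for $e\ne\rho$, such that $\bar x_e\ne\bar x_{e'}$ for distinct edges with the same initial vertex. Define points in the disc containing $\zeta$ by
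\[
\zeta_\rho=\zeta,\qquad z_v(\zeta_e)=z_v(\zeta_{e^-})+t^{d_e}x_e,
\]
and put $p_j=\zeta_j$ for the ends $j$ of $B$. The tree spanned by $v$ and these $p_j$ is $B$. Conversely, all points $p_j$ which span $B$ in a direction of $C'_v$ arise in this way: take for $\zeta_e$ one of the $p_j$ beyond $e$. A collection of placements gives the prescribed skeleton provided that branches at the same point have different directions.

By the balancing condition and \eqref{eq:disc}, the contribution of $B$ to the obstruction is
\begin{equation}\label{eq:contr}
\sum_{j\in B}u_j\otimes[p_j]=u_B\otimes[\zeta]+\exp\Psi_B,\qquad\Psi_B=\sum_{e\ne\rho}u_e\otimes\int_{\zeta_{e^-}}^{\zeta_e}\bw .
\end{equation}
We attach to $B$ the lattice
\[
\Lambda(B)=\sum_{e}t^{d_e}u_e\otimes L_v\subset N\otimes V,
\]
where $e$ runs over all its edges, and put $\Lambda(\cS)=\sum_{B\in\cS}\Lambda(B)$. The Taylor coefficients of $\phi$ at $\zeta$ lie in $L_v$. Hence
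\begin{equation}\label{eq:lead}
\Psi_B\equiv\sum_{e\ne\rho}x_e\,t^{d_e}u_e\otimes\phi(\zeta)\pmod{\m\Lambda(B)}.
\end{equation}

\begin{lem}\label{lem:small}
Change a placement by adding $y_\rho\in\m$ to $z_v(\zeta)$ and $y_e\in\m$ to $x_e$. Then \eqref{eq:contr} changes by $\exp\Phi_B(y)$, where $\Phi_B$ is a power series without constant term whose coefficients generate $\Lambda(B)$.
\end{lem}
\begin{proof}
We have $\Phi_B=u_B\otimes\int_\zeta^{\zeta+y_\rho}\bw+\Psi_B(y)-\Psi_B(0)$, and its coefficients lie in $\Lambda(B)$. The congruence \eqref{eq:lead} holds for each coefficient of the expansion in $y$. So, modulo $\m\Lambda(B)$, the derivative of $\Phi_B$ with respect to $y_e$ is $t^{d_e}u_e\otimes\phi(\zeta+y_\rho)$ for $e\ne\rho$. By (a) of Subsection \ref{sub:diff}, the Taylor coefficients of $\bar\phi$ span $\bar L_v$. Thus the span of the coefficients of $\Phi_B$ in $\overline{\Lambda(B)}$ contains the image of $t^{d_e}u_e\otimes L_v$ for all $e\neq\rho$. Modulo these images, the derivative with respect to $y_\rho$ is $u_B\otimes\phi(\zeta+y_\rho)$, which gives the remaining summand. We conclude by Nakayama's lemma.
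\end{proof}

Next we vary the reductions $(\bar\zeta,\bar x)$. They form an irreducible variety $X_B$. Let $\Lambda\subset N\otimes V$ be a lattice containing $\Lambda(B)$, and put
\[
H=(N\otimes Q)\times\bar\Lambda .
\]
This group has dimension at most $D$. Put $\Theta_B=u_B\otimes\Pi(\zeta)+\Psi_B\in\Lambda(B)$. By \eqref{eq:Lr} and \eqref{eq:lead}, the formula
\[
\alpha_B=\bigl(u_B\otimes\iota(\bar\zeta),\ \Theta_B\bmod\m\Lambda\bigr)
\]
defines a morphism $X_B\to H$. Let $H_B$ be the subgroup generated by the differences of its values, and $H_\cS=\sum_{B\in\cS}H_B$.

\begin{lem}\label{lem:dom}
The map $\alpha_B$ takes values in $H_B$. If $\cS$ dominates $B$, then $\Lambda(B)\subset\Lambda(\cS)$. If in addition $\Lambda(\cS)\subset\Lambda$, then $H_B\subset H_\cS$.
\end{lem}
\begin{proof}
The lattice $\Lambda(B)$ is generated by the elements
\[
t^{d_e}u_e\otimes a\ \ (a\in L_v)\quad\text{for a star},\qquad t^{w_k(e)}u_e\otimes a_k\ \ (|k|\le2g)\quad\text{for a comb}.
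\]
Regard all the generators for a star as having $k=0$. Call a generator \emph{exceptional} if $k=0$ and $d_e=0$. Let $A_B\subset\bar\Lambda$ be the span of the other generators. Then $\alpha_B$ takes values in $(u_B\otimes Q)\times A_B$, and we claim that this group is $H_B$.

By varying $\bar x_e$ and using (a), we see that $H_B$ contains the image of $t^{d_e}u_e\otimes L_v$ for $e\ne\rho$. We work modulo these images. For a star, the claim follows because the differences of points of $\iota(C_v')$ generate $Q$. For a comb, a connected subgroup of the product of a torus and a vector group is the product of its projections. The claim then follows because the functions $\bar\zeta^k$, $k\in\mathbb Z$, are linearly independent.

Now let $\cS$ dominate $B$, and take a generator of $\Lambda(B)$ indexed by $e$ and $k$. Write $u_e$ as a rational combination of vectors $u_{e'}$ from $\cS$ with $w_k(e')\le w_k(e)$. This expresses the generator as an $\cO$-linear combination of generators of $\Lambda(\cS)$. If $\Lambda(\cS)\subset\Lambda$, the terms with $w_k(e')<w_k(e)$ vanish in $\bar\Lambda$. The remaining terms are exceptional only if the given generator is. Hence $A_B\subset\sum_{B'\in\cS}A_{B'}$. Finally $u_B\in F_0(\cS,0)$ is a rational combination of root vectors of $\cS$. As $Q$ is divisible, $u_B\otimes Q\subset\sum_{B'\in\cS}u_{B'}\otimes Q$.
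\end{proof}

\subsection{Exchange of branches. Step 5: Cancellation of the obstruction}
\begin{proof}[Proof of Theorem \ref{thm:ex}]
By symmetry, it suffices to turn a smoothing of $\Gamma$ into a smoothing of $\Gamma'$ on the same curve $C$. Put $\Lambda=\Lambda(\cS_{2ng})$. Call the branches of $\cS_i$ \emph{early} if $i\le2ng$, and \emph{late} otherwise. By Lemma \ref{lem:dom}, we have $\Lambda(\cS_i)\supset\Lambda$ for $i\le 2ng$. The lattices of the late branches and of the members of $\cB\cup\cB'$ are contained in $\Lambda$, so $\alpha_B$ is defined for them. Moreover
\[
H_{\cS_{2ng+1}}\supset\dots\supset H_{\cS_R}\supset H_B\qquad(B\in\cB\cup\cB').
\]

Remove the marked points of $\cB$, and choose placements of the members of $\cB'$ in distinct unused directions. This changes the sum of the $\alpha_B$ by an element of $H_{\cS_R}$. Apply Lemma \ref{lem:group} to the varieties $\prod_{B\in\cS_i}X_B$ for $2ng<i\le R$. Take for $U$ the condition that the direction of each late branch differs from those of all other branches at the same point. The lemma gives new placements of the late branches for which the sum of the $\alpha_B$ regains its original value. The skeleton is now $\Gamma'$.

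We calculate the obstruction. In the sums below, the new placements of the late branches and of $\cB'$ have the sign $+$. The old placements of the late branches and of $\cB$ have the sign $-$. As the original obstruction was zero, \eqref{eq:contr} shows that the new one is
\[
\textstyle\sum\pm u_B\otimes[\zeta_B]+\exp\sum\pm\Psi_B .
\]
Let $W\subset N$ be the saturation of the span of the root vectors in this sum. It is a direct summand of $N$, and $W\otimes L_*\subset\Lambda$. By \eqref{eq:mom} and the first component of $\sum\pm\alpha_B=0$, Lemma \ref{lem:abel} applies to each coordinate of $\sum\pm u_B\otimes[\zeta_B]$ in a basis of $W$. So the obstruction is $\exp\mu$, where $\mu\equiv\sum\pm\Theta_B$ modulo $\m\Lambda$. The second component of $\sum\pm\alpha_B=0$ now gives $\mu\in\m\Lambda$.

Finally, apply Proposition \ref{prop:absorb} to the $2ng$ power series $\sum_{B\in\cS_i}\Phi_B$, $i\le2ng$, of Lemma \ref{lem:small}. It gives a change of the placements of the early branches which adds $\exp(-\mu)$ to the obstruction. This change preserves their reductions, so the skeleton is still $\Gamma'$.
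\end{proof}

\subsection{The reduction}\label{sub:moves}
Put
\[
c=n(4g+1),\qquad s=(n+3)(cR+c+1),\qquad m_0(g,n)=5g\,s^{s+1}.
\]
Given a star or comb, we choose $\cS_1,\dots,\cS_R$ successively. To choose $\cS_i$, consider the branches not used so far. For each $|k|\le2g$, list their edges by increasing $w_k$, breaking ties by a fixed numbering. Select the edges whose vector is not in the span of the preceding ones. Let $\cS_i$ be the set of branches containing a selected edge. It has at most $c$ members, possibly none, and it dominates all the branches considered. We call the members of the $\cS_i$ \emph{marked}.

\smallskip\noindent
\emph{Star move.} If a star has more than $cR+3$ branches, replace two unmarked branches $B,B'$ by a single end with vector $u_B+u_{B'}$.
\smallskip

The new end is dominated by $\cS_R$, so Theorem \ref{thm:ex} applies. For combs we need one more observation.

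\begin{lem}\label{lem:run}
If a spine has at least $s$ vertices, then it has $p=n+3$ consecutive vertices $r_1<\dots<r_p$ which carry no marked branch and satisfy
\begin{equation}\label{eq:run}
F_k(\cS_R,kr_1)=F_k(\cS_R,kr_p)\qquad(|k|\le2g).
\end{equation}
Given such vertices, let $\cB$ be the set of branches of the comb at them, and $W$ the saturation of the span of their root vectors. Then Theorem \ref{thm:ex} applies to any set $\cB'$ of single ends which satisfies \eqref{eq:mom}, has vectors in $W$, and has positions in $[r_1,r_p]$.
\end{lem}
\begin{proof}
Take $cR+c+1$ disjoint groups of $p$ consecutive vertices. At most $cR$ groups carry a marked branch. The subspace $F_k(\cS_R,kr)$ is monotone in $r$, so at most $c$ groups violate \eqref{eq:run}. This proves the first claim. By \eqref{eq:run}, the subspace $F_k(\cS_R,kr)$ is constant on $[r_1,r_p]$. It contains $W$ because $\cS_R$ dominates the members of $\cB$. Hence $\cS_R$ dominates the members of $\cB'$.
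\end{proof}

\noindent
\emph{Comb move.} In the situation of Lemma \ref{lem:run}, let $\sigma_i$ be the vector of the spine between $r_i$ and $r_{i+1}$. The mean slope of $h$ on $[r_1,r_p]$ lies in the convex hull of $\sigma_1,\dots,\sigma_{p-1}$. By Carath\'eodory's theorem it is a convex combination $\sum_{a=1}^l\theta_a\sigma_{i_a}$ of affinely independent vectors, with $i_1<\dots<i_l$, $l\le n+1$ and $\theta_a\in\Q_{>0}$. Remove $\cB$. Divide $[r_1,r_p]$ into $l$ edges with vectors $\sigma_{i_a}$ and lengths $\theta_a(r_p-r_1)$. Attach one end at each of the $l+1$ vertices, so as to restore the balancing condition.
\smallskip

This move preserves $h(r_p)-h(r_1)$ and the vectors outside $[r_1,r_p]$, so \eqref{eq:mom} holds.

\begin{proof}[Proof of Theorem \ref{thm:red}]
By Theorem \ref{thm:ex}, neither move changes the set of curves occurring in smoothings. Both lower the number of ends. The vectors of the new ends are sums over disjoint sets of old ends, so the degree does not increase.

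Suppose that no move applies. Then every vertex has valence at most $cR+3+2g\le s$, and every spine has fewer than $s$ vertices. The core is the union of at most $2g$ vertices and at most $3g$ spines, so it has at most $5gs$ vertices. The segment from the core to a rational interior point of an end is also a spine. So at most $s^s$ ends lie over each vertex of the core, and $m\le m_0(g,n)$.
\end{proof}

\section{Smoothability in arbitrary genus II: The criterion}\label{sec:II}

\subsection{Subanalytic sets along monomial arcs}
In this subsection and the next, $t$ is a small positive real number, and \emph{definable} means globally subanalytic. Definable sets form an o-minimal structure, and the germ at $0^+$ of a definable function of one variable is a convergent Puiseux series \cite{vdD}. We use the preparation theorem in the following form \cite{LR}, \cite[Theorem 2.1]{DS}. The domain of a definable function $f(w,r)$, with $r\in\R$, is covered by finitely many definable sets, on each of which
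\begin{equation}\label{eq:prep}
f(w,r)=A(w)\,|r-\theta(w)|^\mu\,U(w,r).
\end{equation}
Here $A,\theta,U$ are definable, $\mu\in\Q$, $r\ne\theta(w)$ and $|U-1|<1/2$.

For $\ell\in\Q^k$ we write $t^\ell=(t^{\ell_1},\dots,t^{\ell_k})$.

\begin{lem}\label{lem:arcs}
Let $f$ be a definable function on $\R^p\times\R_{>0}^k$, and $X$ a definable subset.
\begin{enumerate}
\item There is a finite set $\mathcal L_f$ of rational linear forms such that, for all $a\in\R^p$ and $\ell\in\Q^k$, the germ $f(a,t^\ell)$ is zero or has order $L(\ell)$ for some $L\in\mathcal L_f$.
\item There is a finite set of rational linear forms such that, for each $a$, the truth of ``$(a,t^\ell)\in X$ for all small $t$'' depends only on the signs of these forms at $\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $k$, for all $p$ at once. The case $k=0$ is clear. Write $r=(r',r_k)$ and $\ell=(\ell',\ell_k)$. If $\ell_k=L(\ell')$ for a given form $L$, then along the arc $r_k$ equals the corresponding monomial $r'^L$. Substituting it, we get both claims for such $\ell$ by induction. So we may exclude finitely many hyperplanes of this kind.

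(1) Apply \eqref{eq:prep} with $w=(a,r')$. For small $t$ the arc stays in one of the pieces. Exclude the hyperplanes $\ell_k=L(\ell')$ for $L\in\mathcal L_\theta$. Then the order of $r_k-\theta$ along the arc is $\ell_k$ or one of these $L(\ell')$. The claim follows from the induction hypothesis for $A$.

(2) By cell decomposition, $X$ is a Boolean combination of definable conditions on $(a,r')$ and of conditions $r_k=f(a,r')$ and $r_k<f(a,r')$. Exclude the hyperplanes $\ell_k=L(\ell')$ for $L\in\mathcal L_f$. Then the equality fails along the arc. The inequality holds if and only if there are $\epsilon>0$ and $L\in\mathcal L_f$ such that $L(\ell')<\ell_k$ and $f(a,r')\ge\epsilon r'^L$ along the arc. The induction hypothesis applies to the last condition, with $(a,\epsilon)$ as the parameter.
\end{proof}

\subsection{Tropical curves with a fixed number of ends}

\begin{prop}\label{prop:fixed}
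For all $g,n,m$ there is an integer $\kappa_0(g,n,m)$ for which the conclusion of Theorem \ref{thm:main} holds for tropical curves with $m$ ends.
\end{prop}
\begin{proof}
Cover $\overline{\mathcal M}_{g,m}(\C)$ by finitely many Kuranishi families. Each is defined over a polydisc $\mathbb B$ with coordinates $(q,y)$, where the $q_e$ are the smoothing parameters for the dual graph $G$ of the central fibre. We may assume that all the holomorphic data below extend to a neighbourhood of $\overline{\mathbb B}$. Let $\delta_e$ be the vanishing cycles. Normalize a frame $\omega_1,\dots,\omega_g$ of the Hodge bundle on a basis of the span of the $\delta_e$ and on $A$-cycles of the components of the central fibre. Then the numbers $\epsilon_{ie}=(2\pi\sqrt{-1})^{-1}\int_{\delta_e}\omega_i$ are constant, and the vectors $(\epsilon_{ie})_e$ span $H_1(G,\C)$.

On the universal cover of the locus of smooth curves, take a flat class $\gamma\in H_1(C,\{p_j\};N)$, and put $\gamma_e=\gamma\cdot\delta_e\in N$. With suitable orientations, the standard expansion of periods reads
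\[
\int_\gamma\omega_i=\sum_e\epsilon_{ie}\gamma_e\log q_e+f_i(\gamma;q,y),
\]
where $f_i$ is holomorphic in $(q,y)$ and linear in $\gamma$. By Abel's theorem, the obstruction vanishes if and only if these $g$ integrals vanish for some $\gamma$ with boundary $\sum u_j\otimes[p_j]$.

Let $\Gamma$ be smoothable, with lengths $\ell$. By Subsection \ref{sub:trop}, it has a smoothing given by an arc in one of the polydiscs,
\begin{equation}\label{eq:arc}
\log q_e=\log c_e+\ell_e\log t+x_e(t),\qquad y=y(t).
\end{equation}
Here $x(t)$ and $y(t)-y_0$ are convergent Puiseux series of positive order, and $\ell_e=0$ for the edges of $G$ which are absent from $\Gamma$. There are countably many classes $\gamma$, so by analyticity one of them works along the whole arc. Separating the multiple of $\log t$ from the bounded terms, we obtain for all $i$
\begin{gather}
\textstyle\sum_e\epsilon_{ie}\ell_e\gamma_e=0,\label{eq:A}\\
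\textstyle\beta_i+\sum_e\epsilon_{ie}\gamma_ex_e+f_i(\gamma;q,y)=0,\label{eq:B}
\end{gather}
where $\beta_i=\sum_e\epsilon_{ie}\gamma_e\log c_e$. The vectors $\gamma_e$, together with the $u_j$ on the ends, are balanced. Equation \eqref{eq:A} says that they satisfy the cycle condition of Definition \ref{def:trop}. Hence $\gamma_e=u_e$ on the edges of $\Gamma$. It follows that \eqref{eq:A} also holds for the lengths $\ell'$ of any tropical curve $\Gamma'$ of the same combinatorial type.

Now regard $a=(\gamma,\beta,c,y_0)$ as a point of a real vector space, allowing $\gamma$ to have coefficients in $N_\R$. Let $X$ be the set of $(a,(r_e),r_0)$, with $r_e>0$ and $0<r_0\le1$, for which there are $x$ and $y$ such that
\[
\|x\|+\|y-y_0\|\le r_0,\qquad (q,y)\in\mathbb B\ \text{ for }q_e=c_er_e\exp x_e,
\]
and \eqref{eq:B} holds. This set is definable. It depends only on the polydisc and on $n$, and not on the vectors $u_j$. Lemma \ref{lem:arcs} (2) attaches to it finitely many linear forms in $(\ell,\delta)$, which we scale to have integer coefficients. Let $\kappa_0$ bound the sum of the absolute values of the coefficients of each form, for all the polydiscs.

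Suppose that $\Gamma$ and $\Gamma'$ are $\kappa_0$-equally spaced. Every bounded edge is a path, so the forms have the same signs at $(\ell,0)$ and $(\ell',0)$. Hence they have the same signs at $(\ell,\delta)$ and $(\ell',\delta)$ for small rational $\delta>0$. For such $\delta$, the given arc shows that $(a,t^\ell,t^\delta)\in X$ for small $t$. Therefore $(a,t^{\ell'},t^\delta)\in X$ for small $t$. By definable choice, the corresponding $x$ and $y$ can be taken to be convergent Puiseux series in $t$. They define an arc \eqref{eq:arc} with exponents $\ell'$ and the same limit point, along which \eqref{eq:A} and \eqref{eq:B} hold. This arc is a smoothing of $\Gamma'$.
\end{proof}

\subsection{Main result}
The lengths produced by a comb move depend on the vectors, so this move need not preserve equal spacing. We use instead an exchange with very short edges and very large vectors. Large vectors do no harm, since Proposition \ref{prop:fixed} is uniform in them.

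\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\kappa$ be the maximum of $2g+1$ and of the numbers $\kappa_0(g,n,m)$ for $m\le m_0(g,n)$. Let $\Gamma$ and $\Gamma'$ be $\kappa$-equally spaced. We use induction on their number $m$ of ends. By Proposition \ref{prop:fixed} we may assume $m>m_0(g,n)$. Then their common graph has a star with more than $cR+3$ branches, or a spine with at least $s$ vertices.

For $|k|\le2g$, the sign of $w_k(e)-w_k(e')$ compares two sums of at most $2g+1$ path lengths. So the same branches are marked on the two curves, and \eqref{eq:run} holds for the same vertices. In the case of a star, we make the same star move on both curves. The results are $\kappa$-equally spaced, and the induction hypothesis applies.

In the case of a comb, take vertices $r_1<\dots<r_p$, and $\cB$ and $W$, as in Lemma \ref{lem:run}. Let $e_1,\dots,e_l$ be a basis of $W$, and write $\sum_{B\in\cB}(r_B-r_1)u_B=\sum\mu_ie_i$. Put $\nu_i=(2\kappa+2)^i$. For a positive integer $M$, define
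\[
b_i=M\nu_{l+1}e_i\ \ (1\le i\le l),\qquad b_{l+1}=-M\sum_{i=1}^l\nu_ie_i,\qquad b_0=\sum_{B\in\cB}u_B-\sum_{i=1}^{l+1}b_i .
\]
For a rational number $\eta>0$, define
\[
\eta_0=0,\qquad\eta_i=\eta\nu_i+\frac{\mu_i}{M\nu_{l+1}}\ \ (1\le i\le l),\qquad\eta_{l+1}=\eta\nu_{l+1}.
\]
Replace $\cB$ by the $l+2$ ends with vectors $b_i$ at the positions $r_1+\eta_i$. Since $\sum\eta_ib_i=\sum\mu_ie_i$, condition \eqref{eq:mom} holds. Do the same on $\Gamma'$, with its own numbers $\mu_i$ but with the same $\eta$ and $M$. Choose first $\eta$ small and then $M$ large. The positions are then increasing and lie in the interval of Lemma \ref{lem:run}, so the exchange does not affect the smoothability of either curve. The new curves have the same combinatorial type. They have fewer than $m$ ends, because $l+2<p$.

It remains to see that they are $\kappa$-equally spaced. The length of a path on a new curve is the length of a corresponding path on the old one, possibly empty, plus $\sum c_i\eta_i$ with $c_i\in\{0,\pm1\}$. The old path and the $c_i$ are the same for the two curves. So each difference to be tested is an old difference of the same kind, plus $\sum_{i\ge1} c_i\eta_i$ with integers $|c_i|\le2\kappa$. If the old difference is nonzero, it gives the sign, as $\eta$ is small. Otherwise the sign is that of the last nonzero $c_i$, or zero if there is none, by the choice of the $\nu_i$ and of $M$. In all cases the two signs agree. The theorem follows by induction.
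\end{proof}

\subsection{The algorithm}
\begin{proof}[Proof of Theorem \ref{thm:alg}]
First carry out the reduction of Theorem \ref{thm:red}. There are at most $m$ moves, and each is found by sorting and linear algebra. Scaling all lengths does not affect smoothability, so we may keep them integral. By Cramer's rule, each move then multiplies the total length by at most a polynomial in $\deg\Gamma$. So the reduction takes polynomial time. We may now assume that $m\le m_0(g,n)$ is fixed and that $d=\deg\Gamma$ is positive, the case $d=0$ being trivial. We have to test \eqref{eq:chart} for a fixed finite list of charts $S$, each embedded in a fixed affine space.

We describe $Z$ by a formula of size polynomial in $d$. Let $S^\circ\subset S$ be the locus of smooth curves and $E=(2g+1)\sum p_j$. Fix generators $\phi_1,\dots,\phi_l$ of the module of sections of $\cO(E)$ over $S^\circ$. After refining the cover, fix also local parameters $z_j$ along the sections $p_j$. A line bundle of degree at least $2g+1$ is normally generated \cite{Mu}. So on each fibre the monomials of degree $d$ in the $\phi_i$ span $H^0(\cO(dE))$. Their Laurent coefficients at $p_j$, up to order $d$, are regular functions on $S^\circ$. They are found in polynomial time, by iterating the derivation $\partial/\partial z_j$ of a fixed finitely generated algebra and multiplying truncated series.

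Let $\sum a_jp_j$ be a coordinate of $\sum u_j\otimes p_j$. It is principal if and only if some combination of these monomials has order at least $a_j$ at each $p_j$, and order exactly $a_1$ at $p_1$. This says that adding a certain row to a matrix $A$ of Laurent coefficients raises its rank. The rank of a complex matrix $A$ is determined by which coefficients of the characteristic polynomial of $A^*A$ vanish. These coefficients are polynomials in a fixed number of real variables, and can be computed in polynomial time. This gives the required semialgebraic description of $Z(\C)$.

Consider the following condition on positive real numbers $M$ and $r_e$:
\[
\text{there is $x\in Z(\C)$ with $\|x\|\le M$ and $r_e/M\le|q_e(x)|\le Mr_e$ for all $e$.}
\]
Then \eqref{eq:chart} holds if and only if, for every large $M$, this condition holds at $r=t^\ell$ for all small $t>0$. Indeed, a convergent solution of \eqref{eq:chart} provides such points, and the converse follows from semialgebraic choice. The number of variables is fixed, so the quantifier can be eliminated in polynomial time \cite{Co}. We obtain a Boolean combination of sign conditions on polynomials $P(M,r)$. To evaluate one of them, collect the terms of $P(M,t^\ell)$ by their exponent of $t$, take the lowest nonzero coefficient, and read its sign for large $M$. This takes time polynomial in the size of $P$ and the bit size of $\ell$.
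\end{proof}

\subsection{An example}
We finish by showing that sums of paths are needed in Theorem \ref{thm:main}.

\begin{example}\label{ex}
Let $g\ge2$ and $n=1$. The core of $\Gamma$ has two vertices $v_1,v_2$ joined by $g+1$ edges. A further edge joins $v_1$ to a vertex $x$. From $x$, edges of lengths $a$ and $b$ lead to vertices $A$ and $B$. At $A$ there are $2g+1$ ends with vector $1$ and $2g+1$ ends with vector $-1$. At $B$ there are two ends, with vectors $\pm1$. All bounded edges have vector zero and all vertices have genus zero.

\emph{If $\Gamma$ is smoothable, then $b\ge ga$.} All marked points of a smoothing lie in one open disc attached to $v_1$. No nonzero differential $\omega$ has $g$ zeros in this disc. Otherwise \eqref{eq:lap} would be negative at $v_1$, at most $g-1$ at $v_2$, and nonpositive elsewhere. Then $F_\omega$ would attain its minimum on the core only at $v_2$, and the sum of the outgoing slopes there would be at least $g+1$, a contradiction.

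Choose $\omega$ vanishing to order at least $g-1$ at one of the marked points of $A$. Let $z$ be a coordinate on the disc centred at this point, scaled so that $|z|_x=1$. After scaling, $\omega=z^{g-1}f\,dz$ with $|f|=1$ on the disc. By \eqref{eq:disc} and the injectivity of $\exp$, the integral of $\omega$ over the divisor $\sum u_jp_j$ is zero. The points of $A$ contribute a term of valuation at least $ga$, and those of $B$ a term of valuation exactly $b$. Hence $b\ge ga$.

\emph{If the other lengths are fixed and $b$ is large, then $\Gamma$ is smoothable.} Take any curve with the given core. Identify the residue curve at $A$ with $\mathbb P^1$ so that $\partial=\{\infty\}$. Place the ends of $A$ in the directions of the zeros and poles of $(z^{2g+1}+1)/(z^{2g+1}-1)$. By Lemma \ref{lem:abel}, their contribution lies in $\exp(\m L_A)$. The contribution of $B$ lies in $\exp(t^bL_x)$, which is contained in $\exp(\m L_A)$ for large $b$. By Lemma \ref{lem:small} and Proposition \ref{prop:absorb}, we can cancel the obstruction by moving $2g$ of the points of $A$.

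Let $\epsilon$ be the total length of the bounded edges other than the two of lengths $a$ and $b$. Any two values of $b$ larger than $\kappa(a+\epsilon)$ give $\kappa$-equally spaced curves. If $\kappa<g$ and $\epsilon$ is small, these include both smoothable and non-smoothable curves. Since $\R\subset\R^n$, we conclude that $\kappa(g,n)\ge g$ for all $n$.
\end{example}

\end{document}
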